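# A short proof of the consistency of graph Cheeger cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro, Pelletier and Pudlo proved that the normalized cut of a random geometric graph, minimized over sets of controlled reach, consistently estimates the Cheeger constant and the Cheeger sets of the sampled domain. We give a short proof under weaker hypotheses. We replace a set of vertices by the kernel average of its indicator. One product identity for this average gives compactness, excludes small sets, and yields the sharp constant. The proof also gives the other two theorems of their paper, and the convergence of the unrestricted Cheeger constant when $nr_n^d\gg\log n$.

## 1. Introduction

### 1.1 Statements

Let $M\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with smooth boundary. Let $X_1,X_2,\dots$ be independent points with the uniform law $\mu$ on $M$. Join distinct $i,j\in[n]=\{1,\dots,n\}$ when $|X_i-X_j|\le r_n$. For $S\subset[n]$, let $\operatorname{cut}(S)$ be the number of edges between $S$ and $S^c$, and let $\operatorname{vol}(S)$ be the sum of the degrees of the vertices in $S$.

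Write $B$ for the open unit ball, $\omega=|B|$ and $\gamma=\int_B(z_1)_+\,dz$. For $S\subset[n]$ and Borel $A\subset M$, put
$$
h_n(S)=\frac{\omega}{\gamma r_n}\,\frac{\operatorname{cut}(S)}{\min\{\operatorname{vol}(S),\operatorname{vol}(S^c)\}},
\qquad
h(A)=\frac{P(A)}{\min\{|A|,|M\setminus A|\}}.
$$
A quotient with zero denominator is $\infty$. Here $P(A)=|D\mathbf 1_A|(M)$ is the perimeter in $M$. It equals $\mathcal H^{d-1}(\partial A\cap M)$ when $A$ has smooth relative boundary (see also Section 8). The *Cheeger constant* is $H=\inf_Ah(A)<\infty$, and a *Cheeger set* is a minimizer. We also write
$$
S_n(R)=\{i\le n:X_i\in R\},\qquad Q_n(S)=\frac1n\sum_{i\in S}\delta_{X_i}.
$$

The *reach* of a closed set $Z$ is the supremum of the $t$ such that every point within distance $t$ of $Z$ has a unique nearest point in $Z$. Let $\mathcal R_n$ be the class of open sets $R\subset(0,1)^d$ with $\operatorname{reach}(\partial R)\ge\rho_n$. Put $h_n^\ddagger(R)=h_n(S_n(R))$ if both $R$ and $R^c$ contain a ball of radius $\rho_n$ centred at one of $X_1,\dots,X_n$. Otherwise put $h_n^\ddagger(R)=\infty$.

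Throughout we assume
$$
r_n\to0,\qquad nr_n^d/\log n\to\infty. \tag{1}
$$

**Theorem 1.** *Let $M\subset(0,1)^d$, let $\rho_n\to0$, and suppose $\rho_n\ge r_n$ for large $n$. With probability one, the following hold.*

1. *$\min_{R\in\mathcal R_n}h_n^\ddagger(R)\to H$.*
2. *For every sequence of minimizers $R_n$, the sequence $R_n\cap M$ is relatively compact in $L^1$, and all its limit points are Cheeger sets.*
3. *If $R_n\cap M\to A$ in $L^1$ along a subsequence, then $Q_n(S_n(R_n))\to\mathbf 1_A\mu$ weakly along that subsequence.*

Parts 1 and 2 are the main theorem (Theorem 2) of Arias-Castro, Pelletier and Pudlo [1], and part 3 is their Theorem 3. They assume $r_n=o(\rho_n^\alpha)$ and $nr_n^{2d+1}\rho_n^\alpha\to\infty$ for all $\alpha>0$. These conditions give $r_n\le\rho_n$ and $nr_n^d\ge\sqrt n$ for large $n$, so they imply ours.

The proof gives two more statements along the way.

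**Theorem 2.**

(a) *For each Borel $A\subset M$, $h_n(S_n(A))\to h(A)$ almost surely.*

(b) *Almost surely, $\min_{S\subset[n]}h_n(S)\to H$. Moreover, for any minimizers $S_n$, every subsequence of $Q_n(S_n)$ has a further subsequence converging weakly to $\mathbf 1_A\mu$ for some Cheeger set $A$.*

This contains Theorem 1 of [1].

### 1.2 Previous proofs

The proof in [1] uses integration over tubes, covering numbers of $\mathcal R_n$, a perimeter bound for sets of positive reach, uniform deviation bounds for two $U$-processes, and continuity of $H$ under deformations of $M$.

Theorem 2(b) was posed as a problem in [1], and its solutions give the other known route to the lower bound.

- García Trillos, Slepčev, von Brecht, Laurent and Bresson [3] proved it with vertex counts as volumes, under (1) for $d\ge3$ and with an extra logarithmic factor for $d=2$. They use $\infty$-optimal matching estimates and the $TL^1$ theory of $\Gamma$-convergence and compactness from [2].
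- Müller and Penrose [4] proved it under (1) for all $d\ge2$, including degree volumes. This is the strongest result I know for domains. They avoid matchings by dividing $M$ into boxes and modifying an optimal cut until each box lies mostly on one side. They then invoke the $\Gamma$-convergence and compactness theorem for nonlocal total variation [2, Theorem 4.1].
- García Trillos, Murray and Thorpe [5] obtained rates on closed manifolds, using a transport map from an auxiliary density followed by mollification.

The recent related work on graphon limits [7] and on graph Sobolev inequalities and compactness [8] also goes through transport maps. Convergence of the cut of a fixed set of finite perimeter is proved in [6], for the cube, in a wider range of $r_n$ than (1).

### 1.3 What is new

The main contribution is the proof. The difficult half of the theorem is a lower bound valid for all cuts at once. We derive it from a count of sample points in balls and the identity (7) below.

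No transport map is built, no cut is modified, and no entropy or $U$-process bound is needed. We use no theorem about nonlocal functionals and no result of [1–8]. The outside inputs are the classical facts listed in Section 2. The proof also weakens the hypotheses of [1] on $r_n$ and $\rho_n$. I do not claim Theorem 2 as a new statement, and [3, 4] treat more general kernels and densities than I do.

Several ingredients have precedents. The kernel average is the Nadaraya–Watson estimator [9]. Extension of graph functions by a partition of unity appears in Calder's notes [10]. Compactness by smoothing at the interaction scale goes back to Alberti and Bellettini [11]. The recovery of total variation from averaged difference quotients is due to Bourgain–Brezis–Mironescu, Dávila and Ponce [12]; we prove the two inequalities of this kind that we need.

## 2. Conventions and classical facts

A dilation multiplies $h_n$ and $h$ by the same factor, so we assume $|M|=1$. The only property of the cube that we use is that it contains $M$. Write $r=r_n$ and
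$$
P_n(S)=\frac{\operatorname{cut}(S)}{\gamma n^2r^{d+1}},\qquad
V_n(S)=\frac{\operatorname{vol}(S)}{\omega n^2r^d},
\qquad\text{so that}\qquad
h_n(S)=\frac{P_n(S)}{\min\{V_n(S),V_n(S^c)\}}.
$$
Constants $c,C>0$ may change from line to line, but never depend on $n$ or $S$. Estimates are asserted for large $n$.

Besides Sard's theorem, the coarea formula and Lebesgue's density theorem, we use the following.

**(F1) Bernstein's inequality.** Let $Y$ be a sum of independent variables with values in $[0,b]$, and let $\mathbb EY\le Lab$. Then
$$\mathbb P(|Y-\mathbb EY|>\eta ab)\le2e^{-ca},\qquad c=c(L,\eta)>0.$$
Hence, if $a=a_n\gg\log n$, Borel–Cantelli gives $Y=\mathbb EY+o(ab)$ almost surely, uniformly over $O(n)$ such sums.

**(F2) Lipschitz domains.** We have $|M\cap B(x,t)|\ge ct^d$ for $x\in M$ and $t\le1$. The space $W^{1,1}(M)$ embeds continuously in $L^{1+1/d}(M)$ and compactly in $L^1(M)$. An $L^1$ limit of a bounded sequence in $W^{1,1}(M)$ lies in $BV(M)$.

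**(F3) Extension** [13, Definition 3.20 and Proposition 3.21]. If $P(A)<\infty$, there is $v\in BV(\mathbb R^d)$ with $v=\mathbf 1_A$ on $M$ and $|Dv|(\partial M)=0$. In particular, $|Dv|(M+tB)\to P(A)$ as $t\downarrow0$.

**(F4) Reach** [14, Section 4, in particular Theorem 4.8(6)]. A compact smooth hypersurface without boundary has positive reach. If $0<\operatorname{dist}(x,Z)<t<\operatorname{reach}(Z)$ and $p\in Z$ is nearest to $x$, then $p+t(x-p)/|x-p|$ is at distance $t$ from $Z$.

## 3. Kernel averages

Let $N(E)=\#\{i\le n:X_i\in E\}$. Call a vertex $i$ *inner* if $B(X_i,r)\subset M$.

**Lemma 3.** *Almost surely, all but $o(n)$ vertices are inner, and*
$$
N(E)=n|E\cap M|+o(nr^d) \tag{2}
$$
*uniformly over all open or closed balls $E$ of radius at most $r$.*

*Proof.* For the first claim, apply the strong law of large numbers to the sets $\{x\in M:\operatorname{dist}(x,\partial M)<1/k\}$, whose measures tend to $0$.

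For the second, fix $k$ and tile $\mathbb R^d$ by cubes of side $r/k$. Only $O(n)$ of them meet $M$, so (F1) gives (2) uniformly over these cubes. A ball of radius at most $r$ lies between two unions of at most $(2k+2)^d$ cubes, whose volumes differ by at most $C_dr^d/k$. Its error in (2) is therefore at most $(C_d/k+o(1))nr^d$. Let $k\to\infty$. ∎

In the rest of this section and in Section 4 we fix an outcome for which Lemma 3 holds. The argument there is deterministic.

By (2), all degrees are at most $2\omega nr^d$, and inner vertices have degree $(1+o(1))\omega nr^d$. Thus, uniformly in $S$,
$$
V_n(S)\le 2\,\#S/n,\qquad V_n(S)=\#S/n+o(1). \tag{3}
$$

Fix $\varepsilon\in(0,\frac12)$, on which constants may depend, and let $s=\varepsilon r$. For $x\in M$ define
$$
k_i(x)=\Big(1-\frac{|x-X_i|}{s}\Big)_+,\qquad K=\sum_{i=1}^nk_i,\qquad \psi_i=\frac{k_i}{K},\qquad u_S=\sum_{i\in S}\psi_i.
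$$
By (2), uniformly in $x\in M$,
$$
K(x)=\int_0^1N(B(x,\tau s))\,d\tau=n\int_M\Big(1-\frac{|x-y|}{s}\Big)_+dy+o(nr^d).
$$
So $cnr^d\le K\le Cnr^d$ on $M$, by (F2). Also $|\nabla K(x)|\le N(B(x,s))/s\le Cnr^{d-1}$ almost everywhere. The $\psi_i$ therefore form a Lipschitz partition of unity on all of $M$. Each $\psi_i$ vanishes outside $B(X_i,s)$, and
$$
\psi_i+r|\nabla\psi_i|\le\frac C{nr^d},\qquad\quad
\psi_i\ge\frac c{nr^d}\ \text{ on } M\cap B(X_i,s/2). \tag{4}
$$
If $i$ is inner and $x\in B(X_i,s)$, then $B(x,s)\subset M$, so $K(x)=(1+o(1))\,n\int k_i$. Together with (4) and (F2), this gives
$$
c\le n\int_M\psi_i\le C\ \text{ for all } i,\qquad
n\int_M\psi_i=1+o(1)\ \text{ uniformly over inner } i. \tag{5}
$$
Since all but $o(n)$ vertices are inner, every Lipschitz function $\varphi$ satisfies, uniformly in $S$,
$$
\int_M\varphi\,u_S=\int\varphi\,dQ_n(S)+o(1). \tag{6}
$$

Because $1-u_S=\sum_{j\notin S}\psi_j$, we have the identity
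$$
\boxed{\ u_S(x)\,\bigl(1-u_S(y)\bigr)=\sum_{i\in S,\ j\notin S}\psi_i(x)\,\psi_j(y).\ } \tag{7}
$$
If $|x-y|\le r-2s$, every nonzero term has $|X_i-X_j|\le r$. So **only the edges of the cut contribute**.

**Lemma 4.** *Let $U\Subset M$ be open and let $t=(1-2\varepsilon)r$. Uniformly in $S$, the function $u=u_S$ satisfies*
$$
\int_M\big(u(1-u)+r|\nabla u|\big)\le Cr\,P_n(S), \tag{8}
$$
$$
\int_B\int_U\frac{|u(x+tz)-u(x)|}{t}\,dx\,dz\le\frac{2\gamma+o(1)}{(1-2\varepsilon)^{d+1}}\,P_n(S). \tag{9}
$$

*Proof.* With sums taken over the cut edges $(i,j)\in S\times S^c$,
$$
u(1-u)=\sum\psi_i\psi_j,\qquad
\nabla u=(1-u)\nabla u-u\nabla(1-u)=\sum(\psi_j\nabla\psi_i-\psi_i\nabla\psi_j).
$$
By (4), each edge contributes at most $Cr^d/(nr^d)^2$ to the left side of (8). This proves (8).

For $|x-y|\le t$, identity (7) gives
$$
|u(x)-u(y)|\le u(x)(1-u(y))+u(y)(1-u(x))=\sum\big(\psi_i(x)\psi_j(y)+\psi_i(y)\psi_j(x)\big).
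$$
Integrate over $x\in U$ and $y\in B(x,t)$. For large $n$ only inner vertices contribute, so by (5) the result is at most $(2+o(1))\operatorname{cut}(S)/n^2$. Divide by $t^{d+1}$ to get (9). ∎

## 4. Compactness and the lower bound

**Proposition 5.** *Let $S_n\subset[n]$ satisfy $h_n(S_n)\to L<\infty$ along a subsequence. Let $u_n=u_{S_n}$, formed with $\varepsilon=1/4$. There is a Borel set $A\subset M$ with $h(A)\le L$ such that, along a further subsequence,*
$$
u_n\to\mathbf 1_A\ \text{ a.e.},\qquad Q_n(S_n)\to\mathbf 1_A\mu\ \text{ weakly}.
$$

*Proof.* **Neither side of the cut is small.** Let $m_n=\int_Mu_n$. It is positive because $S_n\neq\emptyset$. By (3) and (5),
$$P_n(S_n)\le(L+1)V_n(S_n)\le Cm_n.$$
So (8) gives $\|u_n\|_{W^{1,1}}\le Cm_n$ and $\int u_n^2\ge(1-Cr)m_n$. Since $0\le u_n\le1$, the Sobolev embedding yields
$$
\frac{m_n}2\le\int_Mu_n^2\le\int_Mu_n^{1+1/d}\le Cm_n^{1+1/d}.
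$$
Hence $m_n\ge c$. The same argument for $S_n^c$ gives $1-m_n\ge c$.

**The limit is a set.** The sequence $u_n$ is bounded in $W^{1,1}(M)$. By (F2), a subsequence converges in $L^1$ and almost everywhere to a $BV$ function. By (8), $\int u_n(1-u_n)\to0$. So the limit is an indicator $\mathbf 1_A$, and $0<|A|<1$ by the first step. Now (6) and (3) give
$$
Q_n(S_n)\to\mathbf 1_A\mu,\qquad V_n(S_n)\to|A|,\qquad V_n(S_n^c)\to|M\setminus A|. \tag{10}
$$

**The sharp constant.** By (10), it remains to show that $P(A)\le\liminf P_n(S_n)$. Fix any $\varepsilon\in(0,\frac12)$ and any open $U\Subset M$. Let $w_n=u_{S_n}$ be formed with this $\varepsilon$, and let $t=(1-2\varepsilon)r$. By (6) and (10), $w_n\to\mathbf 1_A$ as distributions on $M$.

Write $D\mathbf 1_A=\nu\,|D\mathbf 1_A|$ with $|\nu|=1$. For $z\in B$ and $\varphi\in C_c^\infty(U)$,
$$
\int_U\varphi(x)\frac{w_n(x+tz)-w_n(x)}t\,dx
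=\int_Mw_n(x)\frac{\varphi(x-tz)-\varphi(x)}t\,dx .
$$
The difference quotients of $\varphi$ converge uniformly, so the right side tends to
$$-\int_Az\cdot\nabla\varphi=\int_U\varphi\,(z\cdot\nu)\,d|D\mathbf 1_A|.$$
Taking the supremum over $|\varphi|\le1$ gives
$$
\int_U|z\cdot\nu|\,d|D\mathbf 1_A|\le\liminf_n\int_U\frac{|w_n(x+tz)-w_n(x)|}t\,dx.
$$
Integrate over $z\in B$. Since $\int_B|z\cdot\nu|\,dz=2\gamma$, Fatou's lemma and (9) give
$$
|D\mathbf 1_A|(U)\le(1-2\varepsilon)^{-d-1}\liminf_nP_n(S_n).
$$
Let $\varepsilon\downarrow0$ and $U\uparrow M$. ∎

## 5. A fixed set

*Proof of Theorem 2(a).* Put $S_n=S_n(A)$. By the strong law, $Q_n(S_n)\to\mathbf 1_A\mu$ almost surely. Any set produced by Proposition 5 thus equals $A$ up to a null set, so $\liminf h_n(S_n)\ge h(A)$.

For the upper bound, assume $h(A)<\infty$. By (3), it suffices to show that $\limsup P_n(S_n)\le P(A)$. Let
$$I=|\{(x,y)\in A\times(M\setminus A):|x-y|\le r\}|,$$
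and take $v$ from (F3). Then
$$
2I\le r^d\int_B\int_M|v(x+rz)-v(x)|\,dx\,dz\le2\gamma r^{d+1}|Dv|(M+2rB).
$$
For smooth $v$, the last inequality holds with $M+rB$, because $|v(x+rz)-v(x)|\le r\int_0^1|z\cdot\nabla v(x+\tau rz)|\,d\tau$. The general case follows by mollification. Hence $I\le(\gamma P(A)+o(1))r^{d+1}$.

We now apply (F1) twice, with $a=nr\gg\log n$. Let $q(x)=\#\{j\in[n]\setminus S_n:|X_j-x|\le r\}$. First,
$$
\int_Aq=\sum_{j=1}^n\mathbf 1_{M\setminus A}(X_j)\,|A\cap B(X_j,r)|
$$
has independent terms in $[0,\omega r^d]$ and mean $nI$. So it equals $nI+o(nr^{d+1})$ almost surely.

Second, condition on $S_n$ and on $(X_j)_{j\in[n]\setminus S_n}$. The points $X_i$, $i\in S_n$, are then independent and uniform on $A$. So $\operatorname{cut}(S_n)=\sum_{i\in S_n}q(X_i)$ is a sum of independent terms, with conditional mean
$$
\frac{\#S_n}{|A|}\int_Aq=n^2I+o(n^2r^{d+1})\quad\text{a.s.}
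$$
Consider the event that this mean is at most $(\gamma P(A)+1)n^2r^{d+1}$ and that $\sup q\le2\omega nr^d$. It is determined by the conditioning. By the last display and (2), almost surely it holds for all large $n$. Applying (F1) conditionally on this event gives, almost surely,
$$\operatorname{cut}(S_n)=n^2I+o(n^2r^{d+1}).$$
Thus $\limsup P_n(S_n)\le P(A)$. ∎

## 6. The reach constraint

Two geometric lemmas connect vertex sets with the class $\mathcal R_n$. The first recovers $R_n$ from the sample points it contains.

**Lemma 6.** *In Proposition 5, suppose that $S_n=S_n(R_n)$, where $R_n$ is open and $\operatorname{reach}(\partial R_n)\ge r_n$. Then $R_n\cap M\to A$ in $L^1$ along the resulting subsequence.*

*Proof.* For $0<t<r_n$, every $x\notin\partial R_n$ lies in an open ball of radius $t$ that misses $\partial R_n$. Indeed, if $\operatorname{dist}(x,\partial R_n)\ge t$, centre the ball at $x$; otherwise centre it at the point given by (F4). Being connected, this ball lies in $R_n$ if $x\in R_n$, and in $R_n^c$ if not.

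In particular, for $p\in\partial R_n$ and small $t$, the set $B(p,3t)\cap R_n$ contains a ball of radius $t$. So $\partial R_n$ has no density points, and $|\partial R_n|=0$.

Now fix $x\in M\setminus\bigcup_n\partial R_n$ with $u_n(x)\to\mathbf 1_A(x)$, and take the ball above with $t=s/4$. For large $n$ it lies in $M$, so by (2) it contains at least $cnr^d$ sample points. By (4), each of them has $\psi_i(x)\ge c/(nr^d)$. Therefore $u_n(x)\ge c$ if $x\in R_n$, and $1-u_n(x)\ge c$ if $x\notin R_n$. This forces $\mathbf 1_{R_n}(x)=\mathbf 1_A(x)$ for large $n$. Dominated convergence finishes the proof. ∎

The second lemma supplies competitors. We build them inside $M$, because $\partial M$ may touch the boundary of the cube.

**Lemma 7.** *$H$ is the infimum of $h(R)$ over the open sets $R\subset M$ with smooth boundary in $\mathbb R^d$.*

*Proof.* Let $h(A)<\infty$. Mollifying the extension in (F3) gives $f\in C^\infty(\mathbb R^d)$ with $\|f-\mathbf 1_A\|_{L^1(M)}\le\kappa$ and $\int_M|\nabla f|\le P(A)+\kappa$, for any prescribed $\kappa>0$.

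Let $0<\theta<\frac12$. By the coarea formula and Sard's theorem, some $t\in(\theta,1-\theta)$ is a regular value of both $f$ and $f|_{\partial M}$ and is such that $E=M\cap\{f>t\}$ satisfies
$$
P(E)\le\frac{P(A)+\kappa}{1-2\theta},\qquad |E\triangle A|\le\frac\kappa\theta .
$$
Taking $\theta$ small and then $\kappa$ small makes $h(E)$ smaller than any prescribed number above $h(A)$.

It remains to round the edge where $\{f=t\}$ meets $\partial M$. Choose a smooth $g$ that is positive on $M$, is negative outside $\overline M$, and has $\nabla g\ne0$ on $\partial M$. By the choice of $t$, the map $F=(f-t,g)$ is a submersion near the compact, possibly empty, set $F^{-1}(0)$.

Let $W\subset(0,\infty)^2$ be the open quadrant with its corner smoothly rounded inside the unit disc. Put $R_\eta=F^{-1}(\eta W)\subset E$. For small $\eta$, the map $F$ is transverse to $\eta\,\partial W$. On the two rays this holds because $\nabla f\neq0$ and $\nabla g\ne0$ respectively. On the rounded arc it holds because $F$ is a submersion there. So $R_\eta$ has smooth boundary.

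The set $\partial R_\eta\cap M$ lies in the union of $\{f=t\}\cap M$ and the preimage of that arc. The arc has length $O(\eta)$. Using $F$ as the first two coordinates in finitely many charts, we see that its preimage has area $O(\eta)$. Thus $P(R_\eta)\le P(E)+O(\eta)$. Also $|E\setminus R_\eta|\to0$, so $\limsup_{\eta\to0}h(R_\eta)\le h(E)$. ∎

## 7. Proof of Theorems 1 and 2(b)

Take sets $R^1,R^2,\dots$ from Lemma 7 with $h(R^k)$ finite and tending to $H$. Almost surely, all of the following hold:

- the conclusions of Lemma 3;
- $h_n(S_n(R^k))\to h(R^k)$ for every $k$, by Theorem 2(a);
- each of the nonempty open sets $R^k$ and $M\setminus\overline{R^k}$ contains a sample point.

Fix such an outcome. Each $\partial R^k$ has positive reach, and $\rho_n\to0$. So for fixed $k$ and large $n$, we have $R^k\in\mathcal R_n$ and $h_n^\ddagger(R^k)=h_n(S_n(R^k))$. Hence
$$
\limsup_n\ \min_{\mathcal R_n}h_n^\ddagger\le H.
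$$

Let $R_n$ be any minimizers. They exist because $h_n^\ddagger$ takes finitely many values. Every subsequence has a further subsequence along which
$$h_n^\ddagger(R_n)=h_n(S_n(R_n))\to L\le H.$$
After one more extraction, Proposition 5 and Lemma 6 give a set $A$ with
$$
H\le h(A)\le L\le H,\qquad R_n\cap M\to A\ \text{ in }L^1,\qquad Q_n(S_n(R_n))\to\mathbf 1_A\mu .
$$
Thus $L=H$ and $A$ is a Cheeger set. Since the initial subsequence was arbitrary, all three parts of Theorem 1 follow.

For Theorem 2(b), repeat the argument with minimizers $S_n$ of $h_n$ in place of $S_n(R_n)$, and omit Lemma 6. ∎

## 8. Two remarks on the formulation

**The definition of perimeter.** In [1] the perimeter is written $\mathcal H^{d-1}(\partial A\cap M)$, while $L^1$ limits are defined only up to null sets. Theorem 1 also holds with this definition.

Indeed, $P(A)\le\mathcal H^{d-1}(\partial A\cap M)$ for every Borel set, with equality for smooth sets. By Lemma 7, the two definitions therefore give the same $H$. Also, a Cheeger set in our sense minimizes $P$ among the subsets of $M$ of its own volume. By [15], such a minimizer has a representative whose boundary in $M$ equals its reduced boundary up to an $\mathcal H^{d-1}$-null set. (For $d=1$, take a finite union of intervals.) For this representative the two perimeters agree. This regularity theorem serves only to translate between the definitions.

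**Less regular domains.** Apart from Lemma 7, the proof needs only that $\partial M$ be Lipschitz. In Lemma 7 one may let $g$ define any smooth open set $M'$ with $M\subset M'\subset(0,1)^d$, and choose $t$ regular for $f$ and $f|_{\partial M'}$. The same construction gives smooth sets $R\subset M'$ with $h(R\cap M)$ close to $H$, which is all that Section 7 needs. If $\partial M$ is $C^1$, then $\overline M$ misses the faces of the cube of codimension two, and the cube with rounded edges serves as $M'$. So Theorem 1 holds for $C^1$ domains as well.
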